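\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}

\title{On connectedness of typical chaotic sections\\ of 3-periodic surfaces of any genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Dynnikov's conjecture on the connectedness of chaotic plane sections in the sense of Hausdorff dimension, and extend it to every genus $g\ge3$. For a fixed direction of the planes, the sections of a triply periodic surface are locally determined by the heights of its $2g-2$ saddles. For every totally irrational direction, the heights that give disconnected sections form a set of dimension at most $g-1$. For almost every direction this bound is attained, while the heights that give chaotic sections form a set of strictly larger dimension.
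\end{abstract}

\section{Introduction}

Let $M$ be a smooth closed connected surface of genus $g$ bounding a domain $N$ in $\T^3=\R^3/\Z^3$, and let $\widehat M$ and $\widehat N$ be their preimages in $\R^3$. In 1982 S.P.~Novikov \cite{N} asked for a description of the sections of $\widehat M$ by the planes orthogonal to a given vector $H$. These curves are the trajectories of electrons on a Fermi surface in the magnetic field $H$. We call such planes \emph{horizontal}, and we call $\langle H,x\rangle$ the \emph{height} of a point $x$. The sections project to the leaves of the foliation on $M$ given by the form $\omega=\langle H,dx\rangle$. Throughout, $H$ is \emph{totally irrational}: its coordinates are independent over $\mathbb Q$.

By the work of A.V.~Zorich \cite{Z} and I.A.~Dynnikov \cite{D97}, in general position every unbounded component of a section stays near a straight line. The exceptions, discovered in \cite{D97}, are the \emph{chaotic} sections, for which some leaf is dense in a subsurface of genus at least three. A basic question about them is how many curves lie in one plane. The following conjecture is due to Dynnikov \cite{D08}; see also \cite{S}.

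\begin{conjecture}
For surfaces of genus three, almost every chaotic section is a single curve.
\end{conjecture}

A.~Skripchenko \cite{S} verified connectedness for two self-similar examples. Dynnikov and Skripchenko \cite{DS14} showed that self-similarity always forces the typical leaves of the associated band complex to be one-ended. They also constructed chaotic sections with infinitely many components \cite{DS14,DS15}, so the words ``almost every'' must refer to the surface as well as to the plane. The survey \cite{DMN} suggests that these examples are not typical. Diffusion and unique ergodicity of typical chaotic sections have been studied for a special family of genus three, with respect to a measure on the Rauzy gasket \cite{AHS,DHS}.

Chaotic surfaces are themselves exceptional and carry no obvious measure. We therefore fix $H$, allow all surfaces of a given genus, and compare Hausdorff dimensions.

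\begin{definition}
The surface $M$ is \emph{admissible} if the zeros of $\omega|_M$ are nondegenerate and there are no closed leaves. It has \emph{connected sections} if almost every horizontal plane meets $\widehat M$ in exactly one curve.
\end{definition}

The zeros on an admissible surface are $2g-2$ saddles. The heights of any lifts of them, in any order, form a \emph{height vector} $\tau\in\R^{2g-2}$ of $M$. This vector is the natural local parameter of the problem, since nearby surfaces with the same height vector have the same return maps (see Section~\ref{main}). Let $X_g(H)$ be the set of height vectors of all admissible surfaces of genus $g$. Let $E_g(H)$ be the set of height vectors of those that do not have connected sections. We write $\dim$ for Hausdorff dimension.

\begin{theorem}
For each $g\ge3$ there is $\varepsilon_g>0$ such that the following hold.
\begin{enumerate}
\item For every totally irrational $H$ we have $\dim E_g(H)\le g-1$.
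\item For almost every $H$ we have $\dim X_g(H)\ge g-1+\varepsilon_g$.
\item For almost every $H$ we have $\dim E_g(H)=g-1$. This remains true if only surfaces with a minimal foliation are counted.
\end{enumerate}
\end{theorem}

\begin{remark}
If $M$ has connected sections, then its foliation is ergodic, because the horizontal foliation of $\T^3$ is. So its regular leaves are dense in $M$ and its sections are chaotic. Thus, for almost every $H$, \emph{chaotic sections are connected outside a set of parameters of strictly smaller Hausdorff dimension}. In particular, almost every direction is chaotic for some surfaces of each genus $g\ge3$, and both connected and disconnected sections occur.
\end{remark}

\begin{remark}
The comparison is made among all admissible surfaces. It does not decide what is typical inside the smaller family of centrally symmetric surfaces, or among the directions that are chaotic for one fixed function.
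\end{remark}

In Section~\ref{slits} we introduce slit systems and an induction for them. They are close relatives of Levitt's pseudogroups of rotations \cite{L} and of the interval identification systems of \cite{D08}.

In Section~\ref{surfaces} we turn slit systems into surfaces and prove parts 2 and 3.

In Section~\ref{main} we prove part 1. The key statement is that the sections are connected as soon as one saddle is not nearly connected to any other saddle along a sequence of scales. In spirit it resembles the criteria of Boshernitzan \cite{B} and Masur \cite{Ma} for unique ergodicity. This section is independent of the two preceding ones.

We use freely that an interval exchange, or the foliation of a closed Morse form on a closed orientable surface, splits into finitely many periodic and minimal components \cite[Chapter 14]{KH}.

\section{Slit Systems}\label{slits}

Put $m=g-2$ and $d=m+3$.

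\begin{definition}
A \emph{slit system} consists of a circle $\R/x\Z$, its rotation by $y\in(0,x)$ with $y/x$ irrational, and pairwise disjoint arcs
$$G_j=[q_j-c_j,q_j]\quad(1\le j\le m),\qquad I=[p,p+c],\qquad I'=[p',p'+c],$$
where $c_j>0$ and $c=c_1+\dots+c_m$. The arcs $G_j$ are called \emph{gaps}, and $q_j,p,p'$ are the \emph{marked points}. The \emph{position} and the \emph{width vector} of the system are
$$(y,q_1,\dots,q_m,p,p')/x\in(\R/\Z)^d,\qquad w=(w_0,\dots,w_m)=(c,-c_1,\dots,-c_m).$$
\end{definition}

Suspend the rotation to get a foliated torus in which the circle is a transversal. Cut the leaves at all points of the gaps, and join $p+u$ to $p'+u$ by a \emph{bridge} for $0\le u\le c$. The resulting connected graphs are the \emph{orbits} of the system $S$. Reversing the rotation does not change them.

Let $\kappa(S)$ be the transverse measure of the set of compact orbits, each counted once. Every orbit reaches a gap, so
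\begin{equation}\label{kappa}
\kappa(S)\le c.
\end{equation}
We will construct many systems with $\kappa=0$ by means of two moves that preserve $\kappa$.

The first move is the \emph{Euclid step}. It passes to the first return map on $[0,y)$, which up to reversal is the rotation of $\R/y\Z$ by $x$, and reduces the marked points modulo $y$. On positions it acts by
$$\mathcal E(\alpha,\beta_1,\dots,\beta_{d-1})=(\{1/\alpha\},\{\beta_1/\alpha\},\dots,\{\beta_{d-1}/\alpha\}).$$
The list of the discarded integer parts is the \emph{digit} of the step. Suppose that the arcs lie in $(0,x)$, contain no multiple of $y$, and remain disjoint modulo $y$. Then the step only slides them along the leaves, without moving one across another, so it preserves $\kappa$.

A digit is \emph{special} if $\lfloor x/y\rfloor=a\ge4m+12$ and the integer parts of
$$q_1/y,\quad p/y,\quad q_2/y,\ \dots,\ q_m/y,\quad p'/y$$
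are, in this order, $4,8,\dots,4m+4,a-4$. The marked points are then at distance more than $3y$ from each other and from $0$ and $x$.

The second move, the \emph{exchange}, may follow a Euclid step with a special digit. On positions it is the following automorphism of the torus $(\R/\Z)^d$:
$$\Psi(y,q_1,\dots,q_m,p,p')=(p'-p,\ q_2,\dots,q_m,\ p,\ q_1,\ q_1+y).$$
We write $\Pi(w_0,\dots,w_m)=(w_m,w_0,\dots,w_{m-1})$ and $e=(1,-1,0,\dots,0)$.

\begin{lemma}\label{exchange}
Let $z$ be a position with a special digit on a circle of length $x$, and put $\ell=y$. Let $S'$ be a slit system on the circle of length $\ell$ with position $\Psi\mathcal Ez$ and width vector $w'$. Then $z$ and $w=\Pi w'+\ell e$ define a slit system $S$, and $\kappa(S)=\kappa(S')$.
\end{lemma}

\begin{proof}
The widths of $S$ are $c=\ell-c'_m$, $c_1=\ell-c'$, and $c_j=c'_{j-1}$ for $j\ge2$. They are positive and satisfy $c=\sum c_j$. They are less than $\ell$, so the arcs are disjoint.

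A leaf runs along $(0,x)$ by steps of length $\ell$ and keeps its residue modulo $\ell$. Define the \emph{core} as the union of the leaf segments going from the window $[p,p+\ell)$ to the window $[p',p'+\ell)$. Identifying the windows by translation turns the core into the suspension of the rotation of $\R/\ell\Z$ by $p-p'$. The bridges perform this identification everywhere except over the residues $[p-c'_m,p]$ of the first window. This arc is a new gap. The gaps $G_2,\dots,G_m$ lie in the core.

The rest of the torus consists of the leaf segments going from the second window to the first. Each of them passes once through $[q_1-c_1,q_1+c')$, an interval of length $\ell$. Those that meet $G_1$ are cut into two dead ends. The others join the residue $q_1+x+u$ in the second window to the residue $q_1+u$ in the first, where $0<u<c'$. These are the new bridges.

Delete the dead ends and slide all arcs inside the core to the first window. The arcs do not cross, since their residues are the disjoint arcs of $S'$. The result is $S'$, and compact orbits correspond to compact orbits.
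\end{proof}

A \emph{run} starts from a position and consists of stages $k=1,2,\dots$. In stage $k$ we name a special digit and perform Euclid steps up to and including the first step with this digit. Let $\ell_k$ be the length of the resulting circle. Then we choose whether or not to apply $\Psi$. Note that $\ell_{k+1}\le\ell_k/16$. Define vectors $w^{(k)}\to0$ by
\begin{equation}\label{rec}
w^{(k)}=\begin{cases}\Pi w^{(k+1)}+\ell_ke&\text{if stage $k$ ends with an exchange,}\\ w^{(k+1)}&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}\label{run}
If a run contains infinitely many exchanges, then its initial position and the vector $w^{(1)}$ define a slit system with $\kappa=0$.
\end{proposition}

\begin{proof}
Solve \eqref{rec} backwards, starting from the zero vector at a distant stage, and pass to the limit. This shows that the widths at stage $k$ lie in $[0,\ell_k]$ and satisfy $c=\sum c_j$. Each gap keeps its width until it plays the role of $G_1$ in an exchange, say at stage $i$. There its width is at least $\ell_i-\ell_{i+1}$. So all widths are positive.

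Just before the special step of stage $k$, the arcs are disjoint and avoid $0$, because their lengths are at most $\ell_k$. We pull them back through the earlier steps of the stage. Let $x_i>x_{i+1}>x_{i+2}$ be consecutive lengths of the circle. An arc in $(0,x_{i+1})$ is pulled back by adding $nx_{i+1}$, where $n$ is an entry of the digit. The result lies in $(0,x_i)$ unless possibly $n=\lfloor x_i/x_{i+1}\rfloor$. In that case the marked point of the arc is less than $x_{i+2}$, so its entry in the next digit is $0$. Then the next step is not the special one, the arc lies in $(0,x_{i+2})$ by induction, and again the result lies in $(0,x_i)$.

Hence each stage begins with a slit system whose arcs avoid $0$, and consecutive systems are related by moves that preserve $\kappa$. By \eqref{kappa} we get $\kappa\le\ell_k$ for all $k$.
\end{proof}

Suppose that two runs first differ in the choice made at the end of stage $k$. By \eqref{rec}, their vectors $w^{(1)}$ differ by
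\begin{equation}\label{sep}
\pm\,\Pi^n(\ell_ke+\xi),\qquad \|\xi\|_\infty\le\ell_k/8,
\end{equation}
where $n$ is the number of earlier exchanges.

\begin{proposition}\label{cantor}
There is $\varepsilon_g>0$ such that, for almost every position, the width vectors of the slit systems with this position and $\kappa=0$ form a set of dimension at least $\varepsilon_g$.
\end{proposition}

\begin{proof}
We start with estimates of the kind that is usual for the Jacobi--Perron algorithm. Take a cylinder on which the first $n$ digits are fixed. By induction, $\mathcal E^n$ maps it bijectively onto the set where $\beta_i<\alpha$ for those $i$ whose entry in the last digit was maximal. In the coordinates of the image, $x_0/x_n=A+B\alpha$ with integers $A\ge B\ge0$, and the Jacobian of the inverse map is $(A+B\alpha)^{-d-1}$. This Jacobian varies by a factor of at most $2^{d+1}$.

Every such image contains the cylinder of the digit $(1,0,\dots,0)$, which $\mathcal E$ maps onto the whole cube. Consequently, conditionally on any past digits:
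\begin{itemize}
\item a given special digit occurs within two steps with probability bounded below;
\item the expectation of $(\lfloor1/\alpha\rfloor+1)^{1/2}$ at the next step is bounded above.
\end{itemize}
In particular, all runs are defined for almost every position.

Use the special digit with $a=4m+12$ at every stage. By the first property, the number of steps in the first stage has an exponential tail. By the second, $\int(x_0/x_n)^{1/2}\le C_0^n$. H\"older's inequality gives $\int(x_0/\ell_1)^\theta<\infty$ for some $\theta>0$.

Let $\Theta$ be the composition of the Euclid steps of one stage. Each branch of $\Theta$ is onto the whole cube and has bounded distortion. Therefore
$$\int(x_0/\ell_1)^\theta\,\varphi\circ\Theta\le C\int\varphi\qquad\text{for all }\varphi\ge0,$$
with a constant $C\ge1$. Since $\Psi$ preserves Lebesgue measure, we get $\int(x_0/\ell_k)^\theta\le C^k$ for every fixed sequence of choices. At most $2^k$ such sequences matter for $\ell_k$. By Markov's inequality and the Borel--Cantelli lemma, almost every position satisfies
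$$\ell_k\ge x_0(4C)^{-k/\theta}\qquad\text{for all large $k$ and all runs.}$$

Now make the choices by tossing a fair coin. By \eqref{sep}, for large $k$ the law of $w^{(1)}$ gives mass at most $2^{-k}$ to every set of diameter $\frac12x_0(4C)^{-k/\theta}$. Proposition~\ref{run} and the mass distribution principle give the claim with $\varepsilon_g=\theta\log2/\log(4C)$.
\end{proof}

To obtain disconnected sections we keep a positive area alive through the whole induction, as was done for the Rips machine in \cite{DS14,DS15}.

\begin{proposition}\label{lines}
For almost every position and every countable set $\Lambda\subset\R$ there is a slit system with this position and the following properties:
\begin{enumerate}
\item $\kappa=0$;
\item none of the numbers $w_i$ and $w_i-w_j$, $i\ne j$, belongs to $\Lambda$;
\item the points of the torus that are midpoints of arbitrarily long paths without repeated edges in their orbits form a set of positive area.
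\end{enumerate}
\end{proposition}

\begin{proof}
Measure length along the leaves so that the initial return time is $1$. The sliding of arcs was only bookkeeping. If we leave them in their places, each is at most one return to the current circle away from its nominal position. An exchange can then be performed with the two windows carried along the leaves to the true positions of $I$ and $I'$. In this way each torus of the run is assembled from leaf segments of the previous one. Between its gaps, its leaves are paths without repeated edges in the original orbits.

Let $\rho_k$ be the ratio of the largest to the smallest return time at the beginning of stage $k$. At the special step this ratio is at most $2\rho_k$, because a return then consists of $A$ or $A+B$ former returns. The complement of the core is swept out by single returns from an interval of length $O(\ell_k)$, while the circle has length at least $a\ell_k$. So an exchange discards a fraction $O(\rho_k/a)$ of the area. In stage $k$ we name a special digit with $a$ so large that this fraction is less than $2^{-k-1}$. Then half of the area belongs to all the tori.

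In the $k$-th torus, the points within distance $L$ of a gap along a leaf have area at most $2L\ell_k$, which tends to $0$. This proves property 3 for any run with infinitely many exchanges. Property 1 is Proposition~\ref{run}.

Finally, make the choices by tossing a coin, and fix $i\ne j$. Almost surely there are infinitely many stages at which the permutation $\Pi^n$ in \eqref{sep} moves the zeroth coordinate to the $i$-th place. At such a stage, at most one of the two choices is compatible with a prescribed value of $w_i$, or of $w_i-w_j$. So each value has probability zero, and property 2 holds almost surely.
\end{proof}

\section{Surfaces Built from Slit Systems}\label{surfaces}

After permuting the coordinates and changing their signs, we may assume that $H=(h_1,h_2,h_3)$ with $h_1>h_2>0$.

\begin{proposition}\label{realize}
Let $S$ be a slit system with $x=h_1$, $y=h_2$, $p'\equiv p-h_3\pmod x$ and $\kappa(S)=0$. Put $b=(p,q_1,\dots,q_m)$. Then there is an admissible surface of genus $g$ with height vector $(b,b+w)$. The components of the regular horizontal sections of $\widehat N$ are thickenings of orbits of $S$.
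\end{proposition}

\begin{proof}
The height identifies the circle $\{x_2=x_3=0\}$ with $\R/x\Z$. The horizontal planes foliate the torus $\{x_3=0\}$ as the suspension of the rotation by $y$. The vector $v=(-h_3/h_1,0,1)$ is horizontal, and translation by $v$ in $\T^3$ takes $I$ to $I'$.

Start with the slab $\{0\le x_3\le1/2\}$. Drill a hole along each rectangle $G_j+[0,\frac12]v$, and attach a solid tube along $I+[\frac12,1]v$. Give each of these $g-1$ necks the shape of an affine image of a surface of revolution, with axis parallel to $v$ and with one nondegenerate waist. Let the waist be a thin ellipse whose range of heights is exactly the corresponding arc, and let the neck flare out slightly to join the faces of the slab smoothly. The arcs are disjoint, so the necks can be made disjoint.

The boundary $M$ of the resulting domain $N$ is connected and has genus $g$. The only zeros of $\omega|_M$ are nondegenerate saddles at the top and bottom of each waist. Their heights form the vector $(b,b+w)$.

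A horizontal plane meets the lifts of the slab in parallel strips. A hole cuts a strip, and the tube joins two strips, precisely when the plane meets its waist. This gives the description of the sections. Since $\kappa=0$, almost no section of $\widehat N$ has a compact component.

It remains to exclude bounded complementary domains. View a section of $\widehat N$ as a graph whose vertices are the pieces of strips and whose edges are the bridges. The pieces have bounded length. Vertices and edges have the same mean density, since both are parametrized by arcs of total length $c$. Take the part of the graph in a horizontal disc of radius $L$, and average over the centre of the disc in $\T^3$. Its mean Euler characteristic is $O(L)$. So is its mean number of components, since they all come close to the boundary circle. Hence the mean number of independent cycles is $O(L)$. A bounded complementary domain in a regular plane would persist in nearby planes, and its translates would contribute a quantity of order $L^2$. Thus $M$ has no closed leaves.
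\end{proof}

\begin{proof}[Proof of parts 2 and 3 of the Theorem]
By Fubini's theorem, for almost every $H$ and almost every $b\in(0,h_1)^{g-1}$ the position determined by $H$ and $b$ satisfies Propositions~\ref{cantor} and \ref{lines}. Fix such an $H$.

By Propositions~\ref{cantor} and \ref{realize}, the slices of $X_g(H)$ over a set of $b$ of positive measure have dimension at least $\varepsilon_g$. The slicing inequality \cite[Theorem 7.7]{Mat} states that $\int^*\mathcal H^s(X_b)\,db\le C\,\mathcal H^{s+g-1}(X)$ for any set $X$ with slices $X_b$, $b\in\R^{g-1}$. This proves part 2.

For part 3, we may also assume that the coordinates of $b$ are distinct modulo $\langle H,\Z^3\rangle$. Apply Proposition~\ref{lines} to the group $\Lambda$ generated by the coordinates of $H$ and $b$. All the saddles of the resulting surface have distinct heights modulo $\langle H,\Z^3\rangle$, so no separatrix joins two of them. A separatrix loop would have closed leaves next to it. Hence there are no saddle connections, and the foliation is minimal.

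The regular orbits are locally finite trees. By property 3 and K\"onig's lemma, for a set of planes of positive measure the section of $\widehat N$ contains a properly embedded line. There are points of $\widehat M$ on both sides of this line, so the section of $\widehat M$ is disconnected. The height vectors so obtained project onto a set of positive measure in $\R^{g-1}$. Thus their dimension is at least $g-1$, and part 1 gives equality.
\end{proof}

\section{Main Result}\label{main}

We now prove part 1. We begin by describing the foliations of all surfaces close to a given admissible surface $M$.

Orient the leaves as the boundary of the sections of $N$. Fix a lift of each saddle $s_j$, with height $\tau_j$. Surround $s_j$ by a small octagon bounded by four leaf arcs and four transversals, one across each separatrix. Two of the transversals are \emph{entrances} and two are \emph{exits}. Label the points of the entrances, and also those of the exits, by triples $(j,i,t)$, where $i\in\{1,2\}$ and $t$ is the height. Put $\sigma(j,i,t)=(j,3-i,t)$. We choose the labels so that the leaf entering at $a$ exits at $Pa$, where
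$$P=\mathrm{id}\ \text{ for }t>\tau_j,\qquad P=\sigma\ \text{ for }t<\tau_j.$$

Outside small discs around the saddles, any surface that is $C^\infty$-close to $M$ can be identified with $M$ by moving points within horizontal planes. So all these surfaces have the same holonomy from exits to entrances, and only $\tau$ changes. Countably many such families contain all admissible surfaces, with all choices of lifts and orderings. It is therefore enough to treat one family.

Let $Q=\prod Q_j$ be a small dyadic cube of side $r$ containing $\tau$. Let $W_Q$ be the set of labels $(j,i,t)$ with $t$ in the open interval of length $3r$ concentric with $Q_j$. Let $R_Q$ take an exit point in $W_Q$ to the next entrance point in $W_Q$ on its leaf. This map does not depend on $\tau\in Q$. It is an interval exchange whose discontinuities all come from endpoints of $W_Q$, so the number of its intervals is bounded in terms of $g$.

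\begin{definition}
The vector $\tau\in Q$ is \emph{$(K,\varepsilon)$-resonant in $Q$} if for every $j$ there is $k\ne j$ such that $\tau_k-\tau_j$ is within $\varepsilon r$ of a sum of at most $K$ translation lengths of $R_Q^{\pm1}$.
\end{definition}

\begin{proposition}\label{criterion}
Let $\varepsilon_1,\varepsilon_2,\dots$ be any positive numbers. Suppose that $\tau$ lies in arbitrarily small dyadic cubes in which it is not $(K,\varepsilon_K)$-resonant for any $K$. Then $M$ has connected sections.
\end{proposition}

The proof needs two lemmas about curves in the plane. Near a lift of $s_j$, the surface is the graph $t=\tau_j+\xi^2-\zeta^2$ in suitable coordinates on a horizontal disc. For small $t-\tau_j\neq0$, the leaves entering at $a=(j,i,t)$ and at $\sigma a$ follow the two branches of a hyperbola. We join the branches by a segment of a coordinate axis, called the \emph{chord} of $a$. A chord meets $\widehat M$ only at its ends. It lies in $\widehat N$ for one sign of $t-\tau_j$ and outside $\widehat N$ for the other. The chords in one plane are disjoint and form a locally finite family.

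Suppose that a leaf passes through the entrance point $a$ and later through $\sigma a$. Since $H$ is totally irrational, the lifted leaf comes back to the same lift of the octagon. An arc of this leaf and the chord of $a$ then bound a horizontal disc. We call the disc a \emph{cape based at $a$}, and the arc its \emph{shore}. All curves of a regular section are unbounded in both directions, so none of them enters the cape. Put
$$A^\pm_\delta=\{(1,i,t):\ i=1,2,\ \ 0<\pm(t-\tau_1)<\delta\}.$$

\begin{lemma}\label{capes}
Suppose that, for both signs and all small $\delta>0$, almost every point of $M$ lies on the shore of a cape based in $A_\delta^\pm$. Then $M$ has connected sections.
\end{lemma}

\begin{proof}
Almost every plane is regular and contains a point $z$ with this property for both signs and all $\delta$. Let $\gamma$ be the curve through $z$, and let $V$ be one of the two complementary domains of the section that are adjacent to $\gamma$. There are capes in $\overline V$ whose shores contain $z$ and whose chords leave every compact set. A path from $z$ through $V$ to a point of $\partial V$ misses one of these chords, so it stays in the corresponding cape and ends on $\gamma$. Thus both domains have boundary $\gamma$, and together with $\gamma$ they fill the plane.
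\end{proof}

The next lemma is a form of Dynnikov's Euler characteristic count \cite{D99}; compare also \cite[Proposition 6.1]{GLP}. Let $W$ be a union of intervals around the points $(j,i,\tau_j)$ of the entrances, and let $T$ be the first return map to $W$. Given $A=A^\pm_\delta\subset W$, define
\begin{equation}\label{F}
F=T\sigma\ \text{ on }A,\qquad F=T\ \text{ on }W\setminus A.
\end{equation}
Thus $F$ follows the leaves, but crosses every chord of $A$ that it meets. Let $\nu(a)\le\infty$ be the number of points of $A$ in the $F$-orbit of $a$. Note that $A$ has total length $2\delta$.

\begin{lemma}\label{euler}
We have $\displaystyle\int_A\frac{da}{\nu(a)}\ge\delta$.
\end{lemma}

\begin{proof}
Normalize $|H|=1$. Take a horizontal disc of radius $L$, and average over its centre in $\T^3$. The mean of the sum of a function $\varphi$ over the lifts of points of $A$ in the disc is $\pi L^2\int_A\varphi$. In particular, the disc contains on average $\pi L^2\delta-O(L)$ whole chords of $A$.

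Cut the disc along the section and then along these chords. There are no closed curves, so all the pieces are simply connected and each chord increases their number by one. On average the boundary circle meets $\widehat M$ in $O(L)$ points, so only $O(L)$ pieces touch it. The boundary of every other piece follows a periodic $F$-orbit, whose points in $A$ contribute $1$ to the sum of $1/\nu$. Hence $\pi L^2\int_A1/\nu\ge\pi L^2\delta-O(L)$. Now let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
Let $Q_n$ be the given cubes, with sides $r_n\to0$. At the $n$-th scale we use the coordinate $u=(t-\tau_j)/r_n$ on the transversals at $s_j$. All lengths below, including $\delta$, refer to this coordinate. The two labels with $u=0$ are called the \emph{centres} of $s_j$.

\medskip\noindent\emph{Step 1. The limit system.}
After passing to a subsequence, the rescaled maps $R_{Q_n}$ converge to an interval exchange $\widetilde R$. Some of their intervals may shrink to points. Let $\Gamma\subset\R$ be the countable group generated by the translation lengths of $\widetilde R$ and the coordinates of the endpoints of the periodic and minimal components of $\widetilde RP$.

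Choose $\lambda\in(0,1)\setminus\Gamma$. Put $W(\eta)=\{|u|<\eta\}$ and $W=W(\lambda)$. Let $T_n$ and $T$ be the first return maps of $R_{Q_n}P$ and $\widetilde RP$ to $W$, and put $R_n=T_nP$, $R=TP$. For all points $a\in W$ outside a countable set we have:
\begin{quote}
$(*)$ On a fixed neighbourhood of $a$, the maps $R_n^{\pm1}$ are translations for large $n$, and they converge to $R^{\pm1}$.
\end{quote}

The choice of $\lambda$ ensures that $(*)$ also holds at every point $a$ with coordinate in $\Gamma$. Indeed, the one-sided limits of $R$ at $a$ have coordinates in $\Gamma$, so they are not endpoints of $W$. Hence, for a suitable small $\eta$ and large $n$, the points $R_n(a\pm\eta)$ are farther than $2\eta$ from the endpoints of $W$. Push the exit interval $[a-\eta,a+\eta]$ along the leaves until it first meets the entrance set $W$. It meets no saddle on the way. If it did not land inside $W$, one of its ends would land in $W$ within $2\eta$ of an endpoint, which is impossible. The same argument applies to the inverse maps.

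Say that $s_j$ is \emph{linked} to $s_k$ if a word in $R^{\pm1}$ and $\sigma$ takes a centre of $s_j$ to a centre of $s_k$. Apply the same word in $R_n^{\pm1}$ and $\sigma$ to a typical nearby point. It changes $u$ by $o(1)$ and involves a bounded number of applications of $R_{Q_n}^{\pm1}$. So if every saddle were linked to another one, $\tau$ would be $(K,\varepsilon_K)$-resonant in $Q_n$ for some $K$ and all large $n$. We may therefore assume that \emph{$s_1$ is not linked to any other saddle}.

\medskip\noindent\emph{Step 2. There are capes based arbitrarily close to $s_1$.}
Fix a sign and $\delta\in(0,\lambda)\setminus\Gamma$, and put $A=A^\pm_\delta$. Define $F_n$ and $F$ from $T_n$ and $T$ by \eqref{F}. Let $\nu_n$ be the counting function of $F_n$, and put $\nu_*=\liminf\nu_n$. Lemma~\ref{euler} and Fatou's lemma give
\begin{equation}\label{fatou}
\int_A\frac{da}{\nu_*(a)}\ge\delta.
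\end{equation}
We claim that:
\begin{enumerate}
\item[(a)] there is no interval of $A$ adjacent to a centre on which $\nu_*=1$ almost everywhere;
\item[(b)] $\nu_*=1$ on a set of positive measure.
\end{enumerate}

On a two-sided neighbourhood of a centre $o$ of $s_1$, the map $F_n$ equals $R_n\sigma$ for the sign $+$ and $R_n$ for the sign $-$. So it extends continuously to $o$. The $F$-orbit of $o$ has coordinates in $\Gamma$. It avoids the points $u=\pm\delta$ and the centres of the other saddles. By $(*)$, for each $l$ the map $F_n^l$ is a translation on a fixed neighbourhood of $o$ when $n$ is large.

Suppose that $\nu_*=k<\infty$ almost everywhere on an interval of $A$ adjacent to $o$. Let $l$ be the time of the $k$-th return to $A$, under $F$, of the points of $A$ close to $o$. For infinitely many $n$ the translation $F_n^l$ has a fixed point, so it is the identity on the whole neighbourhood. Consider the points on the other side of $o$. Their orbits make the same visits to $A$, except for the visits next to centres, and there is at least one such visit. So they are periodic with at most $k-1$ points in $A$. A periodic orbit with no points in $A$ is a closed leaf of $M$. Hence $k\ge2$, which proves (a). Moreover, if $k=2$, we have found an interval on which $\nu_*=1$. If (b) failed, \eqref{fatou} would force $\nu_*=2$ almost everywhere, and this contradicts the previous sentence.

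Take a typical point $a$ with $\nu_*(a)=1$, and let $k$ be the first return time of $\sigma a$ to $A$ under $T$. We obtain an interval $J\subset A$ around $\sigma a$ such that
\begin{equation}\label{hair}
T_n^k=\sigma\ \text{ on $J$ for infinitely many $n$.}
\end{equation}
For these $n$, the intervals $T_n^iJ$ with $0<i<k$ lie on shores of capes based in $A$.

\medskip\noindent\emph{Step 3. The shores are dense in a minimal component.}
Let $o$ be a centre of $s_1$. We first show that the limit separatrix $Ro,\,TRo,\,T^2Ro,\dots$ never reaches a centre. The first centre $o'$ that it reached would belong to $s_1$. Take the sign $+$ if $o'=\sigma o$ and the sign $-$ if $o'=o$. For small $\delta$, the first return map of $F$ to $A$ is then the identity on the interval $A'$ of $A$ adjacent to $o'$. The corresponding iterate of $F_n$ is a translation by a number tending to $0$. If this number vanishes for infinitely many $n$, then $\nu_*=1$ on $A'$. Otherwise $\nu_*=\infty$ on $A'$, and \eqref{fatou} gives $\nu_*=1$ almost everywhere on the other interval of $A$. Both cases contradict (a).

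Thus the forward separatrices of $s_1$ in the limit system are infinite and meet no centre. So are the backward ones, since a backward separatrix can only end at $s_1$ and would then be a forward one. Each of these separatrices consists of distinct points, so it enters the interior of a minimal component of $T$. By $(*)$, each of the points $o$, $\sigma o$ and $Ro$ is therefore interior to a minimal component. The map $T$ sends the upper side of $o$ and the lower side of $\sigma o$ to the two sides of $Ro$. Hence these three components coincide. Call this component $U$; it is a finite union of intervals.

As $\delta\to0$, the time $k$ in \eqref{hair} tends to infinity, because the separatrices meet no centre. Long orbit segments of a minimal interval exchange are uniformly close to being dense. Thus, for each sign and each upper bound on $\delta$, the intervals $T^iJ$, $0<i<k$, given by \eqref{hair} have dense union in $U$. We call them \emph{shore intervals}.

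\medskip\noindent\emph{Step 4. The component $U$ is all of $W$.}
Let $a$ be a typical point of a shore interval, and suppose that its chord lies on the same side of $M$ as the capes. For infinitely many $n$, this chord starts into a cape. It cannot cross the base chord, so it ends on the same shore. Hence $\sigma a=T_n^ia$ for some $|i|\le k$, and in the limit $\sigma a\in U$. Capes on both sides of $M$ are available, so such points $a$ are dense in $U$. Thus $U$ is invariant under $\sigma$, and therefore under $R$.

The boundary points of $U$ in $W$ have coordinates in $\Gamma$. By $(*)$ they form a finite set invariant under $R$ and $\sigma$. If this set were not empty, $T$ would permute small one-sided neighbourhoods of its points, and $U$ would contain periodic points. So $U$ is the union of all the intervals of $W$ that belong to some set $\Sigma$ of saddles.

Suppose that $\Sigma$ does not contain all the saddles. Since $M$ is connected and has no closed leaves, the closure of some minimal component of $M$ contains a saddle from $\Sigma$ and a saddle not from $\Sigma$. Put $\eta=\lambda/4$. For each $n$ there is a leaf segment going from $W(\eta)\cap U$ to $W(\eta)\setminus U$ that does not meet $W(\eta)$ in between. Shift it in height by at most $\eta/2$, in the direction away from the saddle at its start. We get an interval of length $\eta/2$ in $U$ whose $T_n$-orbits leave $U$ before they next enter $W(\eta/2)$. These intervals converge along a subsequence. But a typical point of the limit interval enters $W(\eta/2)$ under $T$ without leaving $U$, and so it does under $T_n$ for large $n$. This contradiction shows that $U=W$.

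\medskip\noindent\emph{Step 5. Almost every point lies on a shore.}
Suppose that the hypothesis of Lemma~\ref{capes} fails for some sign and some fixed bound on the unscaled heights. Then the set $Z$ of points that lie on no corresponding shore has positive measure on some transversal. Let $z$ be a density point of $Z$ on a regular leaf. Let $I_n$ be the interval of this transversal with centre $z$ and unscaled radius $\eta r_n$, where $\eta=\lambda/4$.

The leaf of $z$ accumulates on a saddle. Push $I_n$ along the leaves until it first meets the entrance set $W(\eta)$. It lands on an interval $I_n'\subset W$ of rescaled length $2\eta$. Pass to a subsequence along which $I_n'$ converges to an interval $I'$. Steps 2--4 apply to this subsequence as well. So $I'$ overlaps a shore interval of the given sign with $\delta<\eta$.

Therefore, for infinitely many $n$, a fixed proportion of the points of $I'_n$ lie on shores of capes based in $W(\eta)$. Follow these points backwards to $I_n$. They do not meet $W(\eta)$ on the way, so they stay on the same shores. For large $n$ this means that a fixed proportion of $I_n$ lies outside $Z$, which contradicts the choice of $z$. Lemma~\ref{capes} now completes the proof.
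\end{proof}

\begin{proof}[Proof of part 1 of the Theorem]
Let $Q$ be a small dyadic cube of side $r$, and let $\varepsilon$ be a negative power of $2$. A vector that is $(K,\varepsilon)$-resonant in $Q$ determines, for each $j$, a partner $k$ and a sum of translation lengths. The number of intervals of $R_Q$ is bounded, so there are at most $C_1^K$ possibilities, where $C_1$ depends only on $g$.

Fix one of them. The graph that joins each saddle to its partner has $2g-2$ vertices, none of them isolated. Hence it has at most $g-1$ components. One coordinate of $\tau$ from each component determines all the others up to $O(\varepsilon r)$. So the $(K,\varepsilon)$-resonant vectors in $Q$ are covered by $C^K\varepsilon^{-(g-1)}$ dyadic subcubes of side $\varepsilon r$, where $C$ depends only on $g$.

Let $s>g-1$. Put $\varepsilon_K=2^{-LK}$, with the integer $L$ so large that
$$\sum_{K\ge1}C^K\varepsilon_K^{\,s-(g-1)}\le1.$$
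Then the vectors that are $(K,\varepsilon_K)$-resonant in $Q$ for some $K$ are covered by proper dyadic subcubes whose sides $r_i$ satisfy $\sum r_i^s\le r^s$.

Let $E^{(n)}$ be the set of height vectors of our family that are resonant in this sense in every dyadic cube of side at most $2^{-n}$ containing them. Cover $E^{(n)}$ by finitely many cubes of side $2^{-n}$, and repeatedly replace each cube that meets $E^{(n)}$ by the subcubes just described. The sides tend to zero uniformly, and the sum of their $s$-th powers does not increase. Hence $\dim E^{(n)}\le s$.

By Proposition~\ref{criterion}, the height vector of every surface of the family without connected sections lies in some $E^{(n)}$. There are countably many families, so $\dim E_g(H)\le s$. Letting $s$ tend to $g-1$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} A.~Avila, P.~Hubert, A.~Skripchenko, Diffusion for chaotic plane sections of 3-periodic surfaces, \emph{Invent. Math.} 206 (2016), 109--146.

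\bibitem{B} M.~Boshernitzan, A condition for minimal interval exchange maps to be uniquely ergodic, \emph{Duke Math. J.} 52 (1985), 723--752.

\bibitem{D97} I.A.~Dynnikov, Semiclassical motion of the electron. A proof of the Novikov conjecture in general position and counterexamples, \emph{Amer. Math. Soc. Transl. Ser. 2} 179 (1997), 45--73.

\bibitem{D99} I.A.~Dynnikov, The geometry of stability regions in Novikov's problem on the semiclassical motion of an electron, \emph{Russian Math. Surveys} 54:1 (1999), 21--59.

\bibitem{D08} I.A.~Dynnikov, Interval identification systems and plane sections of 3-periodic surfaces, \emph{Proc. Steklov Inst. Math.} 263 (2008), 65--77.

\bibitem{DHS} I.~Dynnikov, P.~Hubert, A.~Skripchenko, Dynamical systems around the Rauzy gasket and their ergodic properties, \emph{Int. Math. Res. Not.} 2023, no.~8, 6461--6503.

\bibitem{DMN} I.A.~Dynnikov, A.Ya.~Maltsev, S.P.~Novikov, Geometry of quasiperiodic functions on the plane, \emph{Russian Math. Surveys} 77:6 (2022), 1061--1085.

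\bibitem{DS14} I.~Dynnikov, A.~Skripchenko, On typical leaves of a measured foliated 2-complex of thin type, \emph{Amer. Math. Soc. Transl. Ser. 2} 234 (2014); arXiv:1309.4884.

\bibitem{DS15} I.~Dynnikov, A.~Skripchenko, Symmetric band complexes of thin type and chaotic sections which are not quite chaotic, \emph{Trans. Moscow Math. Soc.} 76 (2015); arXiv:1501.06866.

\bibitem{GLP} D.~Gaboriau, G.~Levitt, F.~Paulin, Pseudogroups of isometries of $\R$ and Rips' theorem on free actions on $\R$-trees, \emph{Israel J. Math.} 87 (1994), 403--428.

\bibitem{KH} A.~Katok, B.~Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{L} G.~Levitt, La dynamique des pseudogroupes de rotations, \emph{Invent. Math.} 113 (1993), 633--670.

\bibitem{Ma} H.~Masur, Hausdorff dimension of the set of nonergodic foliations of a quadratic differential, \emph{Duke Math. J.} 66 (1992), 387--442.

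\bibitem{Mat} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{N} S.P.~Novikov, The Hamiltonian formalism and a many-valued analogue of Morse theory, \emph{Russian Math. Surveys} 37:5 (1982), 1--56.

\bibitem{S} A.~Skripchenko, On connectedness of chaotic sections of some 3-periodic surfaces, \emph{Ann. Global Anal. Geom.} 43 (2013), 253--271; arXiv:1112.5870.

\bibitem{Z} A.V.~Zorich, A problem of Novikov on the semiclassical motion of an electron in a uniform almost rational magnetic field, \emph{Russian Math. Surveys} 39:5 (1984), 287--288.

\end{thebibliography}

\end{document}
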